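\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\VA{{\rm VA}} \def\KVA{{\rm KVA}} \def\sph{{\rm sph}}
\def\Aut{{\rm Aut}} \def\Hom{{\rm Hom}} \def\Del{{\rm Del}}
\def\Sal{{\rm Sal}} \def\Dav{{\rm Dav}}
\def\CC{\mathcal C} \def\DD{\mathcal D} \def\EE{\mathcal E}
\def\II{\mathcal I} \def\LL{\mathcal L} \def\MM{\mathcal M}
\def\PP{\mathcal P} \def\RR{\mathcal R} \def\TT{\mathcal T}
\def\XX{\mathcal X} \def\YY{\mathcal Y}
\def\R{\mathbb R} \def\Z{\mathbb Z}
\def\sS{\mathsf S} \def\sD{\mathsf D}
\def\bw{\mathbf w} \def\bu{\mathbf u}

\title[Cube complexes and finite subgroups of virtual Artin groups]{Contractible cube complexes and finite subgroups of virtual Artin groups}
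\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'alvez Mateos and Paris attach to a Coxeter graph $\Gamma$ and an elemental complex $\DD$ a simply connected cube complex $\Xi_\DD$ with an action of the virtual Artin group $\VA[\Gamma]$. We prove that $\Xi_\DD$ is $k$-connected if and only if $\DD$ contains all spherical subsets with at most $k+1$ elements. When $\Xi_\DD$ is contractible, so is the fixed set of every finite subgroup. We also prove two conjectures of Gavazzi and Martin for every $\Gamma$: each finite subgroup of $\VA[\Gamma]$ is conjugate into the Coxeter group, and $\VA[\Gamma]$ has a cocompact classifying space for proper actions whose dimension is the largest size of a spherical subset. The main step is an equivariant version of the $K(\pi,1)$ theorem for Artin groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

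A \emph{Coxeter matrix} over a set $S$ assigns to all $s,t\in S$ an element $m_{s,t}=m_{t,s}$ of $\{1,2,\dots,\infty\}$, equal to $1$ exactly when $s=t$. We record it in a \emph{Coxeter graph} $\Gamma$ with vertex set $S$, which has an edge labeled $m_{s,t}$ whenever $m_{s,t}\ge3$. Write $(a,b)_m$ for the word of length $m$ that alternates $a$ and $b$ and ends with $b$. The \emph{Artin group} $A[\Gamma]$ has generators $\sigma_s$, $s\in S$, and relations $(\sigma_s,\sigma_t)_{m_{s,t}}=(\sigma_t,\sigma_s)_{m_{s,t}}$ for $2\le m_{s,t}<\infty$. Making the generators involutions gives the \emph{Coxeter group} $W[\Gamma]$. A subset $X\subseteq S$ is \emph{spherical} if it generates a finite subgroup $W_X$ of $W[\Gamma]$.

From now on $\Gamma$ is finite. The \emph{virtual Artin group} $\VA[\Gamma]$ is the quotient of $A[\Gamma]*W[\Gamma]$, where the generators of the second factor are written $\tau_s$, by the relations
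\[
(\tau_s,\tau_t)_{m_{s,t}-1}\,\sigma_s=\sigma_r\,(\tau_s,\tau_t)_{m_{s,t}-1}\qquad(2\le m_{s,t}<\infty)\,.
\]
Here $r=s$ for even $m_{s,t}$ and $r=t$ for odd $m_{s,t}$. Bellingeri, Paris and Thiel \cite{BPT23} defined these groups on the model of the virtual braid groups. The map $\iota:W[\Gamma]\to\VA[\Gamma]$, $s\mapsto\tau_s$, is injective. By \cite{GGP26}, the subgroup $\VA_X$ generated by the $\sigma_s$ and $\tau_s$ with $s\in X$ is the virtual Artin group of the full subgraph $\Gamma_X$.

An \emph{elemental complex} is a family $\DD$ of subsets of $S$ that is closed under taking subsets and contains the spherical subsets with at most two elements. An example is the family $\DD_\sph$ of all spherical subsets. Let $\Xi_\DD$ be the geometric realization of the poset
\[
\CC_\DD=\{g\VA_X\mid g\in\VA[\Gamma],\ X\in\DD\}\,,
\]
where the order is inclusion. G\'alvez Mateos and Paris \cite{GP26} show that $\Xi_\DD$ is a simply connected cube complex, and that it is CAT(0) exactly when $\DD$ is a flag complex. In that case $\Xi_\DD$ is contractible, and so is the fixed set of each finite subgroup. For the \emph{virtual Deligne complex} $\Xi_{\DD_\sph}$ this covers the graphs of FC type. Gavazzi and Martin \cite{GM26} obtain the same conclusions for locally reducible graphs by means of the Moussong metric. Our first two theorems give the exact range of these topological properties, with no assumption on $\Gamma$.

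\begin{thm}\label{thm1_1}
Let $\DD$ be an elemental complex and let $k\ge1$. Then $\Xi_\DD$ is $k$-connected if and only if $\DD$ contains every spherical subset with at most $k+1$ elements.
\end{thm}

\begin{thm}\label{thm1_2}
For an elemental complex $\DD$, the following are equivalent.
\begin{itemize}
\item[(a)] $\DD_\sph\subseteq\DD$.
\item[(b)] $\Xi_\DD$ is contractible.
\item[(c)] Every finite subgroup of $\VA[\Gamma]$ fixes a point of $\Xi_\DD$.
\item[(d)] Every finite subgroup of $\VA[\Gamma]$ has a contractible fixed set in $\Xi_\DD$.
\end{itemize}
\end{thm}

\begin{rem}
Condition (d) cannot be extended to all subgroups with a fixed point, and it does not always come from a CAT(0) metric. Take $S=\{s,t,u\}$ with $m_{s,t}=\infty$ and $m_{s,u}=m_{t,u}=2$, and let $\DD$ consist of the proper subsets of $S$. Then (a) holds. The subgroup $\VA_{\{s,t\}}$ is a direct factor, and its fixed set is the infinite discrete set of its own cosets. So $\Xi_\DD$ has no invariant CAT(0) metric.
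\end{rem}

A \emph{classifying space for proper actions} of a group $G$ is a $G$-CW-complex with finite stabilizers in which each finite subgroup has a contractible fixed set. Let $n(\Gamma)$ be the largest cardinality of a spherical subset of $S$.

\begin{thm}\label{thm1_3}
Let $\Gamma$ be any finite Coxeter graph.
\begin{itemize}
\item[(1)] Every finite subgroup of $\VA[\Gamma]$ is conjugate to a subgroup of $\iota(W[\Gamma])$.
\item[(2)] $\VA[\Gamma]$ has a cocompact classifying space for proper actions of dimension $n(\Gamma)$, and none of smaller dimension. It is virtually torsion-free, of virtual cohomological dimension $n(\Gamma)$.
\end{itemize}
\end{thm}

This proves Conjectures C and F of \cite{GM26}. They are established there for locally reducible graphs, and the first is noted to be open even for virtual braid groups. The virtual cohomological dimension was also known in spherical type, and bounded in affine type \cite{BPT23}. For these two types Gavazzi \cite{Gav24} constructs classifying spaces of the pure virtual Artin groups. We do not settle Conjecture A of \cite{GM26}, which predicts that the Moussong metric on $\Xi_{\DD_\sph}$ is always CAT(0).

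The three theorems rest on a result about ordinary Artin groups. For a Coxeter graph $\Lambda$, let $\Del[\Lambda]$ be the poset of left cosets of the subgroups $\langle\sigma_t\mid t\in T\rangle$ of $A[\Lambda]$ with $T$ spherical. Its realization is the Deligne complex of Charney and Davis \cite{CD95}. The group $A[\Lambda]\rtimes\Aut(\Lambda)$ acts on the set $A[\Lambda]$ by $(a',\theta)\cdot a=a'\theta(a)$, and therefore on $\Del[\Lambda]$. We call its elements \emph{symmetries}.

\begin{thm}\label{thm1_4}
Let $\Lambda$ be a Coxeter graph, possibly infinite, and let $F$ be a finite group of symmetries. Then $F$ fixes an element of $A[\Lambda]$, and $\Del[\Lambda]^F$ is contractible.
\end{thm}

Fixed sets of graph automorphisms were studied by Crisp \cite{Cri00} in cases where the Deligne complex is CAT(0). For trivial $F$, Theorem \ref{thm1_4} is the $K(\pi,1)$ conjecture, recently proved by OpenAI \cite{OAI26a}. That case suffices for our proof of Theorem \ref{thm1_1} and for the virtual cohomological dimension, and by Smith theory it provides fixed points for $p$-groups. It does not suffice for the other statements, since a finite group can act on a contractible complex without a fixed point. So we return to the method of proof.

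The following ideas are taken from \cite{OAI26a}: to let the Artin group act on a category with an extra framing vertex, to count dimensions in the layers of an object, to extend these counts harmonically over spherical cosets, and to filter the Deligne complex by the result. The use of a set of minimal height to pass to a smaller parabolic subgroup comes from \cite{OAI26b}. Our local analysis is different. It uses only the top layer, and it replaces the two-point estimate and the isolated-layer obstruction of \cite{OAI26a} by Propositions \ref{prop4_2} and \ref{prop4_3}. These hold for an arbitrary object, in particular for a direct sum over an $F$-orbit, and this is what produces fixed points. No theorem of \cite{OAI26a,OAI26b} is assumed.

Section \ref{sec2} collects facts on posets and spherical cosets. Top layers are defined in Section \ref{sec3} and studied inside a spherical coset in Section \ref{sec4}. We prove Theorem \ref{thm1_4} in Section \ref{sec5}, Theorem \ref{thm1_3} in Section \ref{sec6}, and Theorems \ref{thm1_1} and \ref{thm1_2} in Section \ref{sec7}.

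\section{Posets and spherical cosets}\label{sec2}

Topological terms applied to a poset $\PP$ refer to its realization $|\PP|$. Contractible spaces are nonempty. If a group $F$ acts on $\PP$, then $|\PP|^F=|\PP^F|$.

\begin{lem}[Quillen {\cite[Section 1]{Qui78}}]\label{lem2_1}
Let $\PP$ and $\PP'$ be posets.
\begin{itemize}
\item[(1)] Order-preserving maps $f,f':\PP\to\PP'$ with $f\le f'$ are homotopic.
\item[(2)] An order-preserving map $f:\PP\to\PP'$ is a homotopy equivalence if the fiber $f^{-1}(\PP'_{\le y})$ is contractible for all $y\in\PP'$.
\item[(3)] Let $\RR\subseteq\PP\times\PP'$ be downward closed. If the slice $\{y\mid(x,y)\in\RR\}$ is contractible for all $x\in\PP$, then the projection $\RR\to\PP$ is a homotopy equivalence.
\end{itemize}
\end{lem}

Until the last step of Section \ref{sec5}, $\Lambda$ is a finite nonempty Coxeter graph, $S$ denotes its vertex set, $A=A[\Lambda]$, $W=W[\Lambda]$ and $\Del=\Del[\Lambda]$. For $T\subseteq S$, the $\sigma_t$ with $t\in T$ generate a monoid $A_T^+$ and a group $A_T$. The latter is the Artin group of $\Lambda_T$ \cite{vLek83}. The \emph{type} of a coset $aA_T$ is $T$. Projecting to $W$ shows that an inclusion of cosets implies the inclusion of their types. The elements of $\Del$ are called \emph{spherical cosets}.

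For $w\in W$, let $\bw\in A_S^+$ be the lift of a reduced expression of $w$. For spherical $T$, let $\Delta_T$ be the lift of the longest element of $W_T$. We order a spherical coset $P$ of type $T$ by setting $a\le b$ if $a^{-1}b\in A_T^+$. The following facts are classical \cite{BS72,Del72}.
\begin{itemize}
\item $P$ is a lattice with finite intervals, and $a\mapsto a\Delta_T$ is an automorphism of it. For $a,b\in P$ we have $b\le a\Delta_T^k$ for large $k$.
\item The map $w\mapsto a\bw$ is an isomorphism from $W_T$, with the right weak order, onto $[a,a\Delta_T]$.
\item A spherical coset $Q\subseteq P$, with its own order, is a sublattice of $P$. It is order-convex: it contains every interval of $P$ whose ends it contains.
\item In an Artin monoid, a finite set $T$ of generators has a common multiple, on a given side, if and only if it is spherical. The least one is then $\Delta_T$.
\end{itemize}

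Call $Z\subseteq P$ \emph{solid} if it is nonempty, order-convex and closed under meets. A solid set that is bounded below has a least element. If $z\in Z$ and $z\sigma_s^{-1}\notin Z$ for all $s\in T$, then $z$ is the least element of $Z$. A finite group of symmetries preserving $P$ and $Z$ fixes a point of $Z$, namely the meet of an orbit. Set
\[
\II(Z)=\{(a,a')\in Z\times Z\mid a\le a'\le a\Delta_T\}\,,
\]
and order this set by inclusion of the intervals $[a,a']$. The next lemma is a version of a standard contraction in Garside theory; compare \cite{Bes99}.

\begin{lem}\label{lem2_2}
If a finite group $F$ of symmetries preserves $P$ and a solid set $Z\subseteq P$, then $\II(Z)^F$ is contractible.
\end{lem}

\begin{proof}
The poset is nonempty. Each of its finite subsets lies in $\II(Z_k)^F$, where $Z_k=Z\cap[z,z\Delta_T^k]$, for some $z\in Z^F$ and $k\ge0$. For $k\ge1$, put $z'=z\Delta_T^{k-1}$. If $(a,a')\in\II(Z_k)^F$, then $a'\le a\Delta_T\wedge z\Delta_T^k=(a\wedge z')\Delta_T$. So
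\[
(a,a')\ \le\ (a\wedge z',a')\ \ge\ (a\wedge z',a'\wedge z')
\]
are comparisons between order-preserving self-maps of $\II(Z_k)^F$. They deform it into $\II(Z_{k-1})^F$. Finally, $\II(Z_0)$ is a point.
\end{proof}

Put $b_{s,s}=0$ and $b_{s,t}=2\cos(\pi/m_{s,t})$ for $s\ne t$, so that $b_{s,t}=2$ if $m_{s,t}=\infty$. Let $C=2\,{\rm Id}-(b_{s,t})$. A subset $T$ is spherical if and only if the principal submatrix $C_T$ is positive definite. In that case the geometric series for $C_T^{-1}$ converges, so this matrix has nonnegative entries.

For spherical $T$, let $V_T$ be the Euclidean space with a basis $(\alpha_t)_{t\in T}$ of Gram matrix $C_T$, and let $(\omega_t)_{t\in T}$ be the dual basis. The reflection action of $W_T$ satisfies
\begin{equation}\label{eq2_1}
s\omega_s=\omega_s-\alpha_s\,,\qquad \omega_s+s\omega_s=\sum_{t\in T}b_{s,t}\,\omega_t\,.
\end{equation}
The reflecting hyperplanes partition $V_T$ into the \emph{faces} $\sum_{t\in T\setminus U}\R_{>0}\,w\omega_t$, indexed by the cosets $wW_U\subseteq W_T$. Given $a\in P$, we match this face with the coset $a\bw A_U$. This is an order-reversing bijection between the faces and the spherical cosets in $P$ that meet $[a,a\Delta_T]$. A symmetry preserving $P$ and fixing $a$ acts linearly on $V_T$ by permuting the $\omega_t$, compatibly with this bijection.

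For $u\in W_T$, let $V^{\ge u}$ and $V^{\le u}$ be the unions of the closed chambers indexed by the $w\ge u$ and by the $w\le u$, respectively. The weak order is the inclusion of inversion sets, so both unions are convex.

\begin{lem}\label{lem2_3}
Let $F$ be a finite group of linear maps of $V_T$ permuting the faces, and let $O\subseteq V_T$ be a nonempty $F$-invariant convex set. Then the poset of $F$-invariant faces that meet $O$ is contractible.
\end{lem}

\begin{proof}
By averaging, $O^F$ is nonempty, and the faces in question are those that meet $O^F$. Send each point of $O^F$ to the face containing it. The preimage of the set of faces above a given one is the intersection of $O^F$ with an open star, so it is open, convex and nonempty. By \cite[Theorem 6]{McC66}, the poset is weakly equivalent to the convex set $O^F$.
\end{proof}

\section{Top layers}\label{sec3}

We first unfold $\Lambda$ into an unlabeled graph $\Theta$. Unfoldings of this kind appear in \cite{Cri99,Par02}. The weights are those used in \cite{OAI26a,OAI26b}, following Heng and Licata.

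Let $\Omega=\prod_m\{1,\dots,m-1\}$, where $m$ ranges over the finite labels $m\ge3$ occurring in $\Lambda$. For $\xi\in\Omega$, put $\mu(\xi)=\prod_m\sin(\pi\xi_m/m)>0$. For $T\subseteq S$, write $\tilde T=T\times\Omega$. The vertex set of $\Theta$ is $\tilde S\sqcup\{o\}$, and its edges are the following.
\begin{itemize}
\item If $3\le m=m_{s,t}<\infty$, one edge joins $(s,\xi)$ and $(t,\eta)$ whenever $|\xi_m-\eta_m|=1$ and the other coordinates agree.
\item If $m_{s,t}=\infty$, two edges join $(s,\xi)$ and $(t,\xi)$.
\item Two edges join $o$ to each other vertex.
\end{itemize}
The graph $\Theta$ is connected and is not a Dynkin diagram. If $n(i,j)$ counts the edges between $i$ and $j$, then the addition formula for sines gives
\begin{equation}\label{eq3_1}
\sum_{\xi\in\Omega}n\big((s,\xi),(t,\eta)\big)\,\mu(\xi)=b_{s,t}\,\mu(\eta)\,.
\end{equation}

Let $\tilde A$ be the Artin group on $\tilde S$ with labels $2,3,\infty$ for $n(i,j)=0,1,2$. If $3\le m=m_{s,t}<\infty$, then $\{s,t\}\times\Omega$ spans disjoint copies of the diagram $A_{m-1}$, colored alternately by $s$ and $t$. In each copy, both alternating products of length $m$ of the two color classes equal the Garside element \cite{BS72}. So $\sigma_s\mapsto\prod_\xi\sigma_{(s,\xi)}$ defines a homomorphism of Artin monoids, and a homomorphism $A\to\tilde A$. It sends $\Delta_T$ to $\Delta_{\tilde T}$ when $T$ is spherical and $|T|\le2$. For any spherical $T$, the image of $\Delta_T$ is left divisible by all $\sigma_i$ with $i\in\tilde T$. Hence $\tilde T$ is spherical, and $\Delta_{\tilde T}$ left divides that image.

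Let $\Pi$ be the completed preprojective algebra of $\Theta$ over $\mathbb C$. It has vertex idempotents $e_i$ and one-dimensional simple right modules $\sS_i$. The ideal $I_i=\Pi(1-e_i)\Pi$ satisfies $I_i^2=I_i$ and $I_ie_j=\Pi e_j$ for $j\ne i$. Let $\sD$ be the full subcategory of the derived category of right $\Pi$-modules formed by the complexes with finite-dimensional total cohomology. Let $\sD^{\le q}$ consist of those with no cohomology in degrees above $q$. The following holds for every finite connected non-Dynkin graph without loops.

\begin{thm}[Buan--Iyama--Reiten--Scott \cite{BIRS09}]\label{thm3_1}\leavevmode
\begin{itemize}
\item[(1)] Multiplication by the arrows gives an exact sequence $0\to\Pi e_i\to\bigoplus_j(\Pi e_j)^{n(i,j)}\to I_ie_i\to0$.
\item[(2)] The functors $-\otimes^{\mathbf L}_\Pi I_i$ are autoequivalences of $\sD$. Up to isomorphism, those of $i$ and $j$ commute if $n(i,j)=0$, and satisfy the braid relation of length $3$ if $n(i,j)=1$.
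\end{itemize}
\end{thm}

So $\tilde A$ acts on the right on the isomorphism classes of $\sD$ by $E\sigma_i=E\otimes^{\mathbf L}_\Pi I_i$, and $A$ acts through $\tilde A$. We use three immediate properties of this action.
\begin{itemize}
\item[(R1)] $H^l(E\sigma_i)e_j\cong H^l(E)e_j$ for all $l$ and all $j\ne i$.
\item[(R2)] If $E\in\sD^{\le q}$, then $E\sigma_i\in\sD^{\le q}$ and $H^q(E\sigma_i)\cong H^q(E)\otimes_\Pi I_i$.
\item[(R3)] For a module $M$, the complex $(M\sigma_i)e_i$ is $Me_i\to\bigoplus_j(Me_j)^{n(i,j)}$, in degrees $-1$ and $0$.
\end{itemize}
The next lemma is well known, and its use for detecting divisors goes back to Brav and Thomas \cite{BT11}.

\begin{lem}\label{lem3_2}
If $J\subseteq\tilde S$ is spherical, there is a permutation $j\mapsto j^*$ of $J$ such that $\sS_j\Delta_J\cong\sS_{j^*}[1]$.
\end{lem}

\begin{proof}
By (R1) and (R3), $\sS_j\sigma_j\cong\sS_j[1]$, and $\sS_j\sigma_i\cong\sS_j$ if $i\ne j$ and $n(i,j)=0$. If $n(i,j)=1$, then $N=\sS_j\sigma_i$ is a module of dimension one at $i$ and at $j$, and zero elsewhere. As $NI_i=N$, the arrow $Ne_j\to Ne_i$ is nonzero. Hence $\sS_j\sigma_i\sigma_j\cong\sS_i$.

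Write $s_i$, $i\in J$, for the Coxeter generators. We claim that $\sS_j\bw\cong\sS_k$ whenever $s_jw=ws_k$ is longer than $w$. If $w\ne1$, let $s_i$ be a left descent of $w$. Then $s_i$ and $s_j$ are distinct left descents of $s_jw$. So $w$ has a reduced factorization $s_iw'$ if $n(i,j)=0$, and $s_is_jw'$ if $n(i,j)=1$. The element $w'$ satisfies the same hypothesis, with $i$ in place of $j$ in the second case. The claim follows by induction on length. Apply it to the factorization $\Delta_J=\sigma_j\bw=\bw\sigma_{j^*}$.
\end{proof}

\begin{defin}
Fix $E\in\sD$ and $q\in\Z$. For $a\in A$ and $s\in S$, put
\[
M_a=H^q(Ea)\,,\qquad x_s(a)=\sum_{\xi\in\Omega}\mu(\xi)\dim M_ae_{(s,\xi)}\,,\qquad c=2\dim\big(H^q(E)e_o\big)\sum_{\xi\in\Omega}\mu(\xi)\,.
\]
Let $Y=\{a\in A\mid Ea\in\sD^{\le q}\}$. For $a\in Y$, we call $M_a$ the \emph{top layer} at $a$.
\end{defin}

By (R2), $YA_S^+=Y$. By (R1), $x_t$ is constant on the left cosets of $A_{S\setminus\{t\}}$, and $\dim M_ae_o$ does not depend on $a$. In particular $x_t(P)$ is defined for a coset $P$ whose type does not contain $t$. Inequalities between vectors are coordinatewise.

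\begin{prop}\label{prop3_3}
Let $a\in Y$ and $s\in S$.
\begin{itemize}
\item[(1)] $x_s(a)+x_s(a\sigma_s)\ge c+\sum_tb_{s,t}\,x_t(a)$.
\item[(2)] $x(a\sigma_s^2d)\ge x(a\sigma_sd)$ for all $d\in A_S^+$. If $x_s(a\sigma_s^2)=x_s(a\sigma_s)$, then $M_{a\sigma_s^2d}\cong M_{a\sigma_sd}$ for all $d\in A_S^+$.
\item[(3)] $a\sigma_s^{-1}\in Y$ if and only if $\Hom(M_a,\sS_{(s,\xi)})=0$ for all $\xi\in\Omega$.
\item[(4)] For each spherical coset $P$, the set $P\cap Y$ is empty or solid.
\item[(5)] If $T$ is spherical and $M_a$ is supported on $\tilde T$, then $M_{a\Delta_T}=0$.
\end{itemize}
\end{prop}

\begin{proof}
{\it Part (1).} The vertices $i=(s,\xi)$ are pairwise nonadjacent. So (R1)--(R3) give
\[
\dim M_ae_i+\dim M_{a\sigma_s}e_i\ge\sum_jn(i,j)\dim M_ae_j\,.
\]
Multiply by $\mu(\xi)$, sum over $\xi$, and use \eqref{eq3_1}.

{\it Part (2).} The product map $I_i\otimes_\Pi I_i\to I_i$ is surjective, tensor products preserve surjections, and the $\sigma_{(s,\xi)}$ commute. By (R2) we obtain a surjection $M_{a\sigma_s^2}\to M_{a\sigma_s}$. If $x_s(a\sigma_s^2)=x_s(a\sigma_s)$, it is an isomorphism, by (R1) and the positivity of $\mu$. Now apply the tensor functors associated with $d$.

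{\it Part (3).} Let $J\subseteq\tilde S$ be spherical and let $E'=Ea\Delta_J^{-1}$. By (R1), the cohomology of $E'$ above degree $q$ is supported on $J$. A nonzero top cohomology module has a simple quotient. So $E'\in\sD^{\le q}$ if and only if
\[
\Hom(E',\sS_j[-l])\cong\Hom(Ea,\sS_{j^*}[1-l])
\]
vanishes for all $j\in J$ and $l>q$. This space is zero for $l>q+1$, and is $\Hom(M_a,\sS_{j^*})$ for $l=q+1$. The case $J=\{s\}\times\Omega$ gives (3).

{\it Part (4).} If $2\le m_{s,t}<\infty$, the case $J=\{s,t\}\times\Omega$ of the previous paragraph gives
\begin{equation}\label{eq3_2}
d\sigma_s^{-1},\,d\sigma_t^{-1}\in Y\ \Longrightarrow\ d\Delta_{\{s,t\}}^{-1}\in Y\,.
\end{equation}
The set $P\cap Y$ is upward closed, hence order-convex. Let $b,b'\in P\cap Y$. On the finite set $Y\cap[b\wedge b',b\vee b']$, consider the moves $d\to d\sigma_s^{-1}$ that stay in this set. By \eqref{eq3_2} they are locally confluent, so they are confluent by Newman's diamond lemma. Both $b$ and $b'$ can be reached from $b\vee b'$. They therefore have a common lower bound in this set, which must be $b\wedge b'$.

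{\it Part (5).} By Lemma \ref{lem3_2}, the right exact functor $M\mapsto H^0(M\Delta_{\tilde T})$ kills the composition factors of $M_a$, and hence kills $M_a$. Since $\Delta_{\tilde T}$ left divides the image of $\Delta_T$, we conclude by (R2).
\end{proof}

\section{Stable and unstable cosets}\label{sec4}

We keep $E$ and $q$, and we denote by $\YY$ the poset of spherical cosets that meet $Y$. A vector $v\in\R^S$ is \emph{harmonic} at $s$ if $(Cv)_s=c$, and \emph{subharmonic} at $s$ if $(Cv)_s\le c$. For $P\in\YY$ of type $T$, let $h(P)$ be the unique vector that is harmonic on $T$ and satisfies $h_t(P)=x_t(P)$ for $t\notin T$.

\begin{defin}
A coset $P\in\YY$ is \emph{stable} if $x(a)\ge h(P)$ for all $a\in P\cap Y$, and \emph{unstable} otherwise. We denote by $\LL(P)$ the poset of all $Q\in\YY$ such that $Q\subseteq P$ and $x_t(Q)<h_t(P)$ for some $t$ outside the type of $Q$. It is empty if and only if $P$ is stable.
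\end{defin}

Fix $P\in\YY$ of type $T$, and write $h=h(P)$ and $\Delta=\Delta_T$. For $a\in P\cap Y$, let $\phi_a:V_T\to\R$ be the function that is linear on each closed chamber and satisfies
\[
\phi_a(w\omega_t)=x_t(a\bw)-h_t\qquad(w\in W_T,\ t\in T)\,.
\]
It is well defined because $w\omega_t$ determines the coset $a\bw A_{T\setminus\{t\}}$. The first part of the next lemma is familiar from the polytopes attached to modules over preprojective algebras \cite{BKT14}.

\begin{lem}\label{lem4_1}
Let $a\in P\cap Y$.
\begin{itemize}
\item[(1)] The function $\phi_a$ is convex.
\item[(2)] For $u\in W_T$ and $d\in A_T^+$, there is $w\ge u$ in $W_T$ with $x(a\bw)\le x(a\bu d)$. In particular, if $\phi_a\ge0$, then $x\ge h$ on $aA_T^+$.
\end{itemize}
\end{lem}

\begin{proof}
{\it Part (1).} It suffices to check convexity across the wall between the chambers of $w$ and $ws>w$. By \eqref{eq2_1}, the condition is
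\[
\phi_a(w\omega_s)+\phi_a(ws\omega_s)\ge\sum_{t\in T}b_{s,t}\,\phi_a(w\omega_t)\,.
\]
To obtain it, subtract $2h_s=c+\sum_tb_{s,t}h_t$ from Proposition \ref{prop3_3}\,(1) at $a\bw$.

{\it Part (2).} We use induction on the length of $d=\sigma_sd'$. If $us>u$, replace $(u,d)$ by $(us,d')$. Otherwise $\bu$ ends with $\sigma_s$. Then $x(a\bu d)\ge x(a\bu d')$ by Proposition \ref{prop3_3}\,(2), and we replace $d$ by $d'$.
\end{proof}

\begin{prop}\label{prop4_2}
Let $F$ be a finite group of symmetries that preserves $P$ and $Y$, and for which $x:A\to\R^S$ is equivariant. If $P$ is unstable, then $\LL(P)^F$ is contractible.
\end{prop}

\begin{proof}
Let $Z$ be the set of $a\in P\cap Y$ such that $x(b)\not\ge h$ for some $b\in aA_T^+$. It is nonempty and downward closed in $P\cap Y$, hence solid. Consider
\[
\RR=\big\{(Q,(a,a'))\in\big(\LL(P)^F\big)^{\rm op}\times\II(Z)^F\ \big|\ Q\cap[a',a\Delta]\ne\emptyset\big\}\,.
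\]
This set is downward closed. By Lemmas \ref{lem2_1}\,(3) and \ref{lem2_2}, it is enough to show that its slices in both directions are contractible.

Fix $(a,a')\in\II(Z)^F$ and write $a'=a\bu$. The cosets in its slice correspond to the $F$-invariant faces that meet $V^{\ge u}\cap\{\phi_a<0\}$. This $F$-invariant set is convex by Lemma \ref{lem4_1}\,(1). It is nonempty by Lemma \ref{lem4_1}\,(2), because $a'\in Z$. So the slice is contractible by Lemma \ref{lem2_3}.

Now fix $Q\in\LL(P)^F$. Since $Q\cap Y\subseteq Z$, its slice contains $\II(Q\cap Y)^F$, where $Q\cap Y$ is regarded as a solid subset of $P$. If $a\in P$ lies below some element of $Q$, let $\lambda(a)$ be the least such element. The map $\lambda$ is order-preserving and equivariant. For $(a,a')$ in the slice we have $\lambda(a')\le a\Delta$. Hence the comparisons
\[
(a,a')\ \le\ (a,\lambda(a'))\ \ge\ (\lambda(a),\lambda(a'))
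\]
take place in the slice. They deform it into $\II(Q\cap Y)^F$, which is contractible by Lemma \ref{lem2_2}.
\end{proof}

\begin{prop}\label{prop4_3}
Let $Q\subseteq P$ be elements of $\YY$ with $h(Q)=h(P)$. Then $Q$ is stable if and only if $P$ is stable.
\end{prop}

\begin{proof}
If $P$ is stable, then clearly so is $Q$. We prove the converse by induction on $|T|$, for all objects $E$ at once. Assume that $Q\subsetneq P$ is stable.

{\it Step 1: reduction to the case where $P\cap Y$ has a least element.}
Let $b_1\in Q\cap Y$ and $b_2\in P\cap Y$. We must show that $x(b_2)\ge h$. Put $z=(b_1\wedge b_2)\Delta^{-1}$ and $E'=\big(\bigoplus_{i\in\tilde T}\sS_i[-q]\big)z^{-1}$. Apply Proposition \ref{prop3_3} to $E'$. By (3) and (4), an element $a\in P$ satisfies $E'a\in\sD^{\le q}$ if and only if $a\ge z$. By (5), $H^q(E'a)=0$ for $a\ge z\Delta$.

Replacing $E$ by $E\oplus E'$ therefore replaces $P\cap Y$ by $Y\cap zA_T^+$, and it can only increase $x$. It does not change $c$, $x(b_1)$ or $x(b_2)$, so it does not change $h(Q)$ or $h(P)$. In particular, $Q$ remains stable. Thus we may assume that $P\cap Y$ has a least element $a_0$.

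{\it Step 2: a local minimum.}
Among the stable cosets $Q\subsetneq P$ with $h(Q)=h$, choose one for which $a_0^{-1}b$ is shortest, where $b$ is the least element of $Q\cap Y$. Let $U$ be its type, and put $p=\sum_{t\in T\setminus U}\omega_t\ne0$.

Suppose that $b=a\bw$ with $a\in P\cap Y$ and $w\in W_T$. Then $\phi_a(wp)=0$. As $Q$ is stable, $\phi_a\ge0$ on the closed chambers indexed by $wW_U$, which cover a neighborhood of $wp$. Lemma \ref{lem4_1} now gives
\begin{equation}\label{eq4_1}
\phi_a\ge0\ \text{ on }V_T\,,\qquad x\ge h\ \text{ on }aA_T^+\,.
\end{equation}
If $b\le a_0\Delta$, we can take $a=a_0$, and $P$ is stable.

{\it Step 3: the case $b\not\le a_0\Delta$ is impossible.}
Take the longest reduced suffix of a positive word for $a_0^{-1}b$. This gives $b=a\bw$, where $a=a_1\sigma_s$, $a_1\in P\cap Y$ and $\bw=\sigma_s\bw'$. Put $b'=a\bw'$ and $Q'=b'A_U$. By Proposition \ref{prop3_3}\,(2), $x(b')\le x(b)$, so $\phi_a(w'p)\le0$. By \eqref{eq4_1} and convexity, $\phi_a$ vanishes on the segment $[wp,w'p]$. Being nonnegative and linear on faces, it vanishes on every face that meets the segment. So each coset $Q''$ corresponding to such a face satisfies $h(Q'')=h$, and this applies to $Q'$. We show that $Q'$ is stable. As $a_0^{-1}b'$ is shorter than $a_0^{-1}b$, this contradicts the choice of $Q$.

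Suppose first that the segment avoids $0$. Its successive faces give a sequence of proper subcosets of $P$, from $Q$ to $Q'$, in which consecutive terms are nested. By the induction hypothesis they are all stable.

Suppose now that the segment contains $0$. Its ends $wp$ and $swp$ have the same norm, so they are opposite. Hence they are nonzero multiples of $\alpha_s$, and $\phi_a(\pm\alpha_s)=0$. The function $\phi_a$ is convex and positively homogeneous, hence subadditive. So $\phi_a(\omega_s-\alpha_s)=\phi_a(\omega_s)$, that is, $x_s(a_1\sigma_s^2)=x_s(a_1\sigma_s)$. By Proposition \ref{prop3_3}\,(2), $M_b\cong M_{b'}$. For $t\in U$ we have $b\sigma_t^{-1}\notin Y$, and therefore $b'\sigma_t^{-1}\notin Y$ by Proposition \ref{prop3_3}\,(3). Thus $b'$ is the least element of $Q'\cap Y$. It follows that $Q'\cap Y\subseteq aA_T^+$, and $Q'$ is stable by \eqref{eq4_1}.
\end{proof}

\section{Proof of Theorem \ref{thm1_4}}\label{sec5}

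Let $F$ be a finite group of symmetries and let $B\subseteq A$ be an $F$-orbit. In this section
\[
E=\bigoplus_{b\in B}\sS_o\,b^{-1}\qquad\text{and}\qquad q\ge0\,.
\]
By (R1), $c>0$ if $q=0$, and $c=0$ if $q>0$. We write $\YY_q$ for $\YY$ when $q$ varies. These posets increase with $q$, and their union is $\Del$.

An automorphism $\theta$ of $\Lambda$ induces an automorphism of $\Theta$ fixing $o$. After changing the signs of some arrows, it induces an automorphism of $\Pi$, which permutes the $e_i$ and the $I_i$ accordingly. If $f=(a',\theta)\in F$, then $f(b)^{-1}f(a)=\theta(b^{-1}a)$. It follows that, for every $q$, the set $Y$ is $F$-invariant and the map $x$ is $F$-equivariant.

Let $P=aA_T\in\YY$. Call $v\in\R^S$ \emph{admissible} for $P$ if $v$ is subharmonic on $S$ and $v_t\le x_t(P)$ for all $t\notin T$.

\begin{lem}\label{lem5_1}
There is a greatest admissible vector $g(P)$, and $g(P)\ge0$. The set
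\[
\bar T=T\cup\{t\in S\mid g_t(P)<x_t(a)\}
\]
is spherical, and the coset $\bar P=aA_{\bar T}$ satisfies $g(P)=h(\bar P)=g(\bar P)$.
\end{lem}

\begin{proof}
The admissible vectors form a closed set that contains $0$ and is closed under coordinatewise maxima. Since $C_T^{-1}$ has nonnegative entries, they are bounded above by $h(P)$. So there is a greatest one, $v$.

It is harmonic at each $s\in\bar T$, since otherwise $v_s$ could be increased. If $C_{\bar T}$ were not positive definite, the Perron--Frobenius theorem would give a nonzero vector $u\ge0$, supported on $\bar T$, with $Cu\le0$. Then $v+\varepsilon u$ would be admissible for small $\varepsilon>0$. So $\bar T$ is spherical and $v=h(\bar P)$. Finally, $v\le g(\bar P)\le h(\bar P)$.
\end{proof}

The map $g:\YY\to\R^S$ is order-preserving and equivariant. The \emph{height} of $P$ is $\sum_sg_s(P)$. Comparable cosets of equal height have the same vector $g$. The vector $g(P)$ is determined by $\bar T$ and by its coordinates outside $\bar T$, which are nonnegative integer combinations of the numbers $\mu(\xi)$. So only finitely many heights occur below any bound. Let $\YY^{<r}$ and $\YY^{\le r}$ be the corresponding sublevel posets.

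An inclusion $\PP\subseteq\PP'$ of $F$-posets is an \emph{$F$-equivalence} if $\PP^H\subseteq\PP'^H$ is a homotopy equivalence for all subgroups $H$ of $F$. Call it \emph{tame} if it is an $F$-equivalence from $\PP$ to the union of the components of $\PP'$ that meet $\PP$. A tame inclusion is injective on components, so tameness is transitive. By compactness, if all the steps of a sequence $\PP_0\subseteq\PP_1\subseteq\cdots$ are tame, then so is $\PP_0\subseteq\bigcup_i\PP_i$.

\begin{lem}\label{lem5_2}
Each inclusion $\YY^{<r}\subseteq\YY^{\le r}$ is tame. For $q>0$, the inclusion $\YY_{q-1}\subseteq\YY_q^{\le0}$ is an $F$-equivalence.
\end{lem}

\begin{proof}
Let $\TT$ be the set of $P\in\YY$ of height $r$ with $g(P)=h(P)$. Define a self-map $\rho$ of $\YY^{\le r}$ by $\rho(P)=\bar P$ if $P$ has height $r$, and $\rho(P)=P$ otherwise. If $Q\subseteq P$ both have height $r$, then $g(Q)=g(P)$, so $\bar Q\subseteq\bar P$. Hence $\rho$ is an equivariant order-preserving retraction onto $\YY^{<r}\cup\TT$, and $\rho\ge{\rm id}$. So $\YY^{<r}\cup\TT\subseteq\YY^{\le r}$ is an $F$-equivalence.

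If $q>0$ and $r=0$, then $\TT$ consists of the $P\in\YY_q$ such that $x_t(P)=0$ outside the type of $P$. By Proposition \ref{prop3_3}\,(5), this set is $\YY_{q-1}$. This proves the second assertion.

In general, let $P\in\TT$. An element $Q\in\YY^{<r}$ comparable with $P$ must lie below $P$. An element $Q\subseteq P$ of $\YY$ has height less than $r$ exactly when $h(P)$ is not admissible for $Q$. Thus the elements of $\YY^{<r}$ comparable with $P$ form the poset $\LL(P)$.

Split $\TT$ into its stable part $\TT_0$ and its unstable part $\TT_1$. By the previous paragraph and Proposition \ref{prop4_3}, no element of $\TT_0$ is comparable with an element of $\YY^{<r}\cup\TT_1$. For $H\le F$, consider the inclusion $(\YY^{<r})^H\subseteq(\YY^{<r}\cup\TT_1)^H$. Its fiber over $P\in\TT_1^H$ is $\LL(P)^H$, which is contractible by Proposition \ref{prop4_2}. Its other fibers have a greatest element. By Lemma \ref{lem2_1}\,(2) it is a homotopy equivalence, and the first assertion follows.
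\end{proof}

Now take the least $q\ge0$ with $\YY_q\ne\emptyset$, and let $\MM$ be the set of elements of least height in $\YY_q$.

\begin{lem}\label{lem5_3}
The inclusion $\MM\subseteq\Del$ is an $F$-equivalence, and $g$ takes a single value $v$ on $\MM$. Let $X$ be the set of vertices at which $v$ is harmonic. Then the elements of $\MM$ all lie in one left coset of $A_X$, and this coset is $F$-invariant. If $X=S$ and $\Lambda$ is connected, then $\Lambda$ is of spherical or affine type.
\end{lem}

\begin{proof}
By Lemma \ref{lem5_2}, all the inclusions $\MM\subseteq\YY_q\subseteq\YY_{q+1}\subseteq\cdots$ are tame, so $\MM\subseteq\Del$ is tame. The poset $\Del$ is connected, since $\{a\}$ and $\{a\sigma_s\}$ both lie in $aA_{\{s\}}$. So this inclusion is an $F$-equivalence, and $\MM$ is connected. Hence $g$ is constant on $\MM$. By Lemma \ref{lem5_1}, the types of the elements of $\MM$ are contained in $X$. By connectedness, these elements lie in a single coset of $A_X$. It is determined by $\MM$, so it is $F$-invariant.

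Suppose that $X=S$ and that $\Lambda$ is connected. Then $v\ne0$. For $q=0$ this is because $c>0$, and for $q>0$ it follows from Lemma \ref{lem5_2}, because $\YY_{q-1}$ is empty. The least eigenvalue of $C$ has a strictly positive eigenvector. Pairing it with $Cv\ge0$ shows that this eigenvalue is nonnegative. So $C$ is positive semidefinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_4}]
The empty graph is trivial. In Steps 1--3, $\Lambda$ is finite.

{\it Step 1: if $F$ fixes some $b\in A$, then $\Del^F$ is contractible.}
Take $B=\{b\}$. Then $Eb=\sS_o$, so $q=0$ and $\{b\}$ has height $0$. Thus $v=0$, and $X=\emptyset$ because $c>0$. By Lemma \ref{lem5_3}, $\MM$ is a point and $\Del^F$ is contractible.

{\it Step 2: a solvable group $F$ fixes an element of $A$.}
We use induction on $|F|$. If $F\ne1$, let $N$ be a normal subgroup of prime index. By induction and Step 1, the finite-dimensional complex $|\Del^N|$ is contractible. The group $F/N$ has infinite cohomological dimension, so it cannot act freely on this complex. Having prime order, it fixes a point. So $F$ preserves a spherical coset, and it fixes the meet of an orbit in that coset.

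As $A$ acts freely on itself, it follows that $A$ is torsion-free. Therefore every finite group of symmetries embeds in $\Aut(\Lambda)$.

{\it Step 3: every $F$ fixes an element of $A$.}
We use induction on $|S|$. If $\Lambda$ is disconnected, then $A$ is the product of the Artin groups of its components. The stabilizer in $F$ of a component acts by symmetries on the corresponding factor, where it has a fixed point. Choose such a point for one component in each $F$-orbit, and translate it by $F$ to the other factors. This gives a fixed point in $A$.

If $\Lambda$ is connected of spherical or affine type, then by the classification $\Aut(\Lambda)$ is a subgroup of a dihedral group or of $\mathfrak S_4$. So $F$ is solvable, and Step 2 applies. For any other connected $\Lambda$, Lemma \ref{lem5_3} gives an $F$-invariant coset $aA_X$ with $X\ne S$. Then $a^{-1}Fa$ acts on $A_X$ by symmetries, and it has a fixed point by induction.

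{\it Step 4: infinite graphs.}
The group $F$ preserves $A_X$ for all sufficiently large finite $F$-invariant sets $X$ of vertices. So it fixes an element of $A$. Moreover $\Del[\Lambda]^F$ is the directed union of the contractible posets $\Del[\Lambda_X]^F$, so it is contractible.
\end{proof}

\section{Proof of Theorem \ref{thm1_3}}\label{sec6}

We first pass from the Deligne complex to the Salvetti complex. For an arbitrary Coxeter graph $\Lambda$, a \emph{cell} of type $T$ is an interval $[a,a\Delta_T]$ of a spherical coset $aA_T$. It determines both $a$ and $T$. Let $\Sal[\Lambda]$ be the set of cells, ordered by inclusion. Under $w\mapsto a\bw$, the cells contained in $[a,a\Delta_T]$ correspond to the cosets $wW_U\subseteq W_T$. So they form the face poset of the Coxeter polytope of $W_T$, which has dimension $|T|$.

\begin{lem}\label{lem6_1}
For every finite group $F$ of symmetries, $\Sal[\Lambda]^F$ is contractible.
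\end{lem}

\begin{proof}
Consider the order-preserving map $\Sal[\Lambda]^F\to\Del[\Lambda]^F$, $[a,a\Delta_T]\mapsto aA_T$. By Theorem \ref{thm1_4} and Lemma \ref{lem2_1}\,(2), it suffices to show that the $F$-invariant cells in an $F$-invariant spherical coset $P$ form a contractible poset. This poset embeds in $\II(P)^F$, which is contractible by Lemma \ref{lem2_2}. The fiber of the embedding over $(a,a\bu)$ corresponds to the invariant cosets $wW_U\subseteq[1,u]$. These are the invariant faces that meet the interior of $V^{\le u}$. We conclude by Lemmas \ref{lem2_3} and \ref{lem2_1}\,(2).
\end{proof}

We return to the finite graph $\Gamma$, with vertex set $S$, and put $W=W[\Gamma]$. Let $\pi:\VA[\Gamma]\to W$ send $\sigma_s$ to $1$ and $\tau_s$ to $s$, and let $\KVA[\Gamma]$ be its kernel. Then $\VA[\Gamma]=\KVA[\Gamma]\rtimes\iota(W)$. Let $\Phi=\{w\alpha_s\mid w\in W,\ s\in S\}$ be the root system of $W$, and let $\Phi_X\subseteq\Phi$ be that of $W_X$. The Coxeter graph $\hat\Gamma$ has vertex set $\Phi$. The label of a pair of the form $(w\alpha_s,w\alpha_t)$ is $m_{s,t}$, and all other labels are $\infty$.

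\begin{thm}[{\cite[Theorem 2.3]{BPT23}, \cite{GGP26}}]\label{thm6_2}
The elements $\delta_{w\alpha_s}=\iota(w)\,\sigma_s\,\iota(w)^{-1}$ are well defined, and they are the standard generators in an identification $\KVA[\Gamma]=A[\hat\Gamma]$. For $X\subseteq S$, the embedding $\VA[\Gamma_X]\to\VA[\Gamma]$ identifies $A[\widehat{\Gamma_X}]$, generator by generator, with the standard parabolic subgroup on $\Phi_X$.
\end{thm}

The second assertion is stated in this form in \cite[Section 5]{GP26}. It implies that $\widehat{\Gamma_X}$ is the full subgraph of $\hat\Gamma$ on $\Phi_X$. The group $\VA[\Gamma]$ acts on $A[\hat\Gamma]$ by the symmetries $(k\,\iota(w))\cdot k'=k\,\iota(w)\,k'\,\iota(w)^{-1}$, and the stabilizer of $1$ is $\iota(W)$.

Let $\Dav$ be the poset of cosets $wW_X$ with $X$ spherical. By theorems of Davis and Moussong, $\Dav^H$ is contractible for every finite subgroup $H$ of $W$ \cite[Section 12.3]{Dav08}.

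Let $\XX\subseteq\Phi$ be spherical in $\hat\Gamma$. The reflections in the roots of $\XX$ satisfy the Coxeter relations of $\hat\Gamma_\XX$, so they generate a finite subgroup $R_\XX$ of $W$. This subgroup fixes $wW_X$ if and only if $\XX\subseteq w\Phi_X$. The Gram matrix of $\XX$ is positive definite, so this inclusion implies $|\XX|\le|X|$.

\begin{defin}
Let $\EE=\EE[\Gamma]$ be the subposet of $\Sal[\hat\Gamma]\times\Dav^{\rm op}$ formed by the pairs
\[
\big([k,k\Delta_\XX],\,wW_X\big)\qquad\text{with}\qquad\XX\subseteq w\Phi_X\,.
\]
It is downward closed. It is invariant under $\VA[\Gamma]$, which acts on the second factor through $\pi$.
\end{defin}

\begin{prop}\label{prop6_3}
The complex $|\EE|$ is a cocompact classifying space for proper actions of $\VA[\Gamma]$, of dimension at most $n(\Gamma)$.
\end{prop}

\begin{proof}
The function $|\XX|+n(\Gamma)-|X|$ is strictly increasing on $\EE$, with values between $0$ and $n(\Gamma)$. This bounds the dimension.

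Every element of $\EE$ is a translate of one of the finitely many pairs $([1,\Delta_\XX],W_X)$. The stabilizer of such a pair lies in the finite group $\iota(W_X)$, and only finitely many elements lie below the pair. So the action is cocompact with finite stabilizers.

Let $F$ be a finite subgroup and put $H=\pi(F)$. If a cell of type $\XX$ is $F$-invariant, then $H$ preserves $\XX$, so $HR_\XX$ is a finite group. The slice of $\EE^F$ over this cell is $\Dav^{HR_\XX}$, which is contractible. By Lemmas \ref{lem2_1}\,(3) and \ref{lem6_1}, $\EE^F$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_3}]
By Theorem \ref{thm1_4}, a finite subgroup $F$ fixes some $k\in A[\hat\Gamma]$. Then $k^{-1}Fk\subseteq\iota(W)$, which proves (1).

In particular, $\pi$ is injective on finite subgroups. By Selberg's lemma, $W$ has a torsion-free subgroup of finite index, and its preimage under $\pi$ is torsion-free. Proposition \ref{prop6_3} then gives the upper bounds in (2). For the lower bounds, put $n=n(\Gamma)$ and choose spherical sets $X_1\subset\dots\subset X_n$ with $|X_i|=i$. By Theorem \ref{thm6_2}, the elements $\sigma_s=\delta_{\alpha_s}$, $s\in X_n$, generate a copy of $A[\Gamma_{X_n}]$. In it, the elements $\Delta_{X_i}^2$ generate a copy of $\Z^n$. So the virtual cohomological dimension is at least $n$, and so is the dimension of any classifying space for proper actions.
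\end{proof}

\section{Proofs of Theorems \ref{thm1_1} and \ref{thm1_2}}\label{sec7}

Let $\DD$ be an elemental complex. Denote by $\EE_\DD$ the subposet of $\EE$ formed by the pairs whose second entry $wW_X$ has $X\in\DD$.

\begin{lem}\label{lem7_1}
For every finite subgroup $F$ of $\VA[\Gamma]$, the spaces $|\EE_\DD|^F$ and $\Xi_\DD^F$ are homotopy equivalent. In particular, $\Xi_\DD^F$ is contractible if $\DD_\sph\subseteq\DD$.
\end{lem}

\begin{proof}
Define an equivariant map
\[
\psi:\EE_\DD^{\rm op}\to\CC_\DD\,,\qquad\big([k,k\Delta_\XX],wW_X\big)\mapsto k\,\iota(w)\VA_X\,.
\]
The $\delta_\beta$ with $\beta\in\XX$ lie in $\iota(w)\VA_X\,\iota(w)^{-1}$. So the value of $\psi$ does not change if $k$ is replaced by another element of the cell, and therefore $\psi$ preserves the order.

Let $X'\in\DD$. Applying $\pi$, we see that $k\,\iota(w)\VA_X\subseteq\VA_{X'}$ if and only if $X\subseteq X'$, $w\in W_{X'}$ and $k\in\KVA[\Gamma_{X'}]$. By Theorem \ref{thm6_2}, the fiber of $\psi$ over $\VA_{X'}$ is thus $\EE[\Gamma_{X'}]^{\rm op}$. After restricting $\psi$ to $F$-fixed points, the fiber over $g\VA_{X'}$ is isomorphic to the opposite of $\EE[\Gamma_{X'}]^{g^{-1}Fg}$. This is contractible by Proposition \ref{prop6_3}, so Lemma \ref{lem2_1}\,(2) applies. Finally, if $\DD_\sph\subseteq\DD$, then $\EE_\DD=\EE$.
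\end{proof}

\begin{lem}\label{lem7_2}
Suppose that $S$ is spherical with $n\ge3$ elements, and that $\DD$ consists of the proper subsets of $S$. Then $\Xi_\DD$ is $(n-2)$-connected.
\end{lem}

\begin{proof}
Here $|\Dav|$ is the Coxeter polytope of $W$, and the proper cosets span its boundary. The fixed set $B_\XX$ of $R_\XX$ is a central linear section of the polytope, so it is a ball of dimension $n-|\XX|$. The space $|\EE|$ is the union of the $n$-balls $e\times B_\XX$, where $e$ ranges over the closed cells of $|\Sal[\hat\Gamma]|$ and $\XX$ is the type of $e$. The subspace $|\EE_\DD|$ is the union of the sets $e\times\partial B_\XX$. Adding the balls in order of increasing $|\XX|$ builds the contractible space $|\EE|$ from $|\EE_\DD|$ by attaching $n$-cells. So $|\EE_\DD|$ is $(n-2)$-connected, and we apply Lemma \ref{lem7_1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_1}]
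Suppose that $\DD$ contains the spherical subsets with at most $k+1$ elements. Add the missing spherical subsets one at a time, in order of increasing size. When $X$ is added, no larger set is yet present. So the effect is to attach, for each coset $g\VA_X$, a cone over the complex of its proper subcosets. That complex is $k$-connected by Lemma \ref{lem7_2}, since $|X|\ge k+2$. Hence the homotopy groups in degrees at most $k$ do not change. The final complex is contractible by Lemma \ref{lem7_1}, so $\Xi_\DD$ is $k$-connected.

Conversely, let $X$ be a minimal spherical subset that is not in $\DD$. It suffices to show that $H_{|X|-1}(\Xi_\DD)\ne0$. The maps $\iota$ and $\pi$ make the realization $\mathcal U$ of $\{wW_U\mid w\in W,\ U\in\DD\}$ a retract of $\Xi_\DD$. Let $K$ be the realization of the poset $\DD$, which is a cone. Let $K_s$ be the subcomplex spanned by the sets containing $s$. Davis's formula \cite[Section 8.1]{Dav08} reads
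\[
H_*(\mathcal U)\cong\bigoplus_{w\in W}H_*\Big(K,\bigcup_{s:\,ws<w}K_s\Big)\,.
\]
For the longest element of $W_X$, the union runs over $s\in X$. The subcomplexes $K_s$, $s\in X$, have empty intersection, while every proper subfamily meets in a cone. By the nerve lemma, their union has the homotopy type of a sphere of dimension $|X|-2$. So $H_{|X|-1}(\mathcal U)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_2}]
Lemma \ref{lem7_1} shows that (a) implies (d). Clearly (d) implies (b) and (c), and (b) implies (a) by Theorem \ref{thm1_1}.

Assume (c), and let $X$ be a maximal spherical subset. In the connected poset $\Dav^{W_X}$, the coset $W_X$ is comparable with no other element, so it is the only element. The group $\iota(W_X)$ fixes a vertex $g\VA_U$ with $U\in\DD$. Putting $w=\pi(g)$, we get $w^{-1}W_Xw\subseteq W_U$. This finite subgroup of $W_U$ fixes a coset $w'W_{U'}$ with $U'\subseteq U$ spherical. Then $ww'W_{U'}\in\Dav^{W_X}$, so $X=U'\in\DD$. This proves (a).
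\end{proof}

\end{document}
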